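\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Renormalized one loop correction to $Z\rightarrow\nu\nu$ and its bounds in the Minimal R-symmetric Supersymmetric Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the renormalized one loop correction to $Br(Z\rightarrow\nu\nu)$ in the Minimal R-symmetric Supersymmetric Standard Model (MRSSM), including external legs, gauge boson self energies and the change of the total width. On the $Z$ pole, every superpartner vertex correction splits into terms whose signs are fixed by weak charges. This gives closed bounds that need no expansion in gaugino--higgsino mixing and hold for any sfermion flavor structure and any phases. Take electroweakino masses and mass parameters above 200 GeV, sfermions and the second Higgs doublet above 1 TeV, $|\lambda_{u,d}|,|\Lambda_{u,d}|\le1.2$ and $10\le\tan\beta\le40$. Then $Br-Br_{SM}-0.21\,\delta\sin^2\theta_{\rm eff}$ lies between $-2.1\times10^{-4}$ and $0.8\times10^{-4}$. The previously reported dependence on the neutrino mass ordering is absent, and so is the reported excess at equal wino and higgsino masses.
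\end{abstract}

\section{Introduction}\label{intro}

The invisible width of the $Z$ boson tests the neutrino couplings at the per mille level. The measured and Standard Model (SM) branching ratios, as quoted in Ref.~\cite{Sun}, are
\begin{align}
Br(Z\rightarrow invisible)_{Exp}&=0.2000\pm0.0006,\label{exp}\\
Br(Z\rightarrow invisible)_{SM}&=0.2010\pm0.0001.\label{sm}
\end{align}
A revised LEP luminosity has since reduced the deficit, and the number of light neutrinos is now $N_\nu=2.9963\pm0.0074$ \cite{Janot}. To interpret this number, or a more precise successor, one needs to know how far a model can move it and in which direction.

The MRSSM \cite{Kribs} has a continuous R-symmetry. Its gauginos and higgsinos are Dirac fermions, and its left and right sfermions do not mix. The $W$ mass is known in this model at full one loop order \cite{Die1,DW,Athron}, and the charged lepton $Z$ penguin is known at zero momentum \cite{KSS}. The only calculation of $Z\rightarrow\nu\nu$ that we know is by Sun, Chen, Yang and Zhang \cite{Sun}. They evaluated the triangle diagrams with minimal subtraction and a fixed total width, near two benchmark points. They reported a dependence on the neutrino mass ordering, and peaks above the $1\sigma$ SM band where the wino and higgsino masses cross.

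More is known in other models. The $Z$ pole observables of the MSSM are complete at one loop \cite{HHWW}. Lebedev and Loinaz \cite{LL} studied its invisible width numerically and removed the oblique corrections by taking ratios, a strategy that we also use. Generic scalar--fermion vertex formulae are given in Refs.~\cite{HL,Arnan,Yan}. That the isospin of the loop particles controls the sign of a vertex correction was observed in work on $Z\rightarrow b\bar b$ \cite{LiuNg,Bamert}, and Haber and Logan \cite{HL} obtained definite signs for charged Higgs loops in the limit $m_Z\rightarrow0$.

The role of neutrino mixing can be settled at once. For massless neutrinos the on-shell vertex and the width are, at any loop order,
\begin{equation}
{\cal L}=\bar\nu_i\gamma^\mu{\cal C}_{ij}P_L\nu_jZ_\mu,\qquad
\Gamma_{\nu\nu}=\frac{m_Z}{24\pi}\,{\rm tr}\,{\cal C}^\dagger{\cal C}.
\label{trace}
\end{equation}
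In the flavor basis the Lagrangian does not contain the lepton mixing matrix $U$, so neither does ${\cal C}$. Going to the mass basis replaces ${\cal C}$ by $U^\dagger{\cal C}U$, which leaves the trace unchanged. Thus the width does not depend on the mixing angles, the phases or the ordering, apart from negligible neutrino mass effects. The matrix $U$ printed in Ref.~\cite{Sun} is not unitary, because of its $(3,2)$ entry. We cannot tell whether this caused the dependence found there.

In this paper we complete the one loop calculation of the branching ratio, and then bound it over whole regions of parameter space. The main step is a representation of the vertex by sums of squares, Eq.~(\ref{main}), which holds at $q^2=m_Z^2$ for arbitrary fermion mixing. To our knowledge this representation and the resulting bounds, Eqs.~(\ref{Xbound}) and (\ref{resBr}), are new.

Section~\ref{sec2} describes the model and derives the correction and its bounds. Section~\ref{sec3} evaluates them, and Section~\ref{sec4} concludes.

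\section{MRSSM}\label{sec2}

We use the conventions of Ref.~\cite{Die1}. The superpotential is
\begin{align}
{\cal W}={}&\sum_{i=u,d}\big(\mu_i\hat R_i\cdot\hat H_i+\Lambda_i\hat R_i\cdot\hat T\hat H_i+\lambda_i\hat S\hat R_i\cdot\hat H_i\big)\nonumber\\
&+Y_u\hat u\,\hat q\cdot\hat H_u-Y_d\hat d\,\hat q\cdot\hat H_d-Y_e\hat e\,\hat l\cdot\hat H_d .
\end{align}
Let $v^2=v_u^2+v_d^2$, $\tan\beta=v_u/v_d$, $g_Z^2=g_1^2+g_2^2$ and $\mu_i^\pm=\mu_i+\lambda_iv_S/\sqrt2\pm\Lambda_iv_T/2$, where $v_S$ and $v_T$ are the singlet and triplet vevs. The neutralino mass matrix, with rows $(\tilde B,\tilde W^0,\tilde R_d^0,\tilde R_u^0)$ and columns $(\tilde S,\tilde T^0,\tilde H_d^0,\tilde H_u^0)$, is
\begin{equation}
m_{\chi^0}=\begin{pmatrix}
M_D^B&0&-\frac12g_1v_d&\frac12g_1v_u\\
0&M_D^W&\frac12g_2v_d&-\frac12g_2v_u\\
-\frac1{\sqrt2}\lambda_dv_d&-\frac12\Lambda_dv_d&-\mu_d^+&0\\
\frac1{\sqrt2}\lambda_uv_u&-\frac12\Lambda_uv_u&0&\mu_u^-
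\end{pmatrix}.
\label{mn}
\end{equation}
The two chargino matrices are
\begin{equation}
m_{\chi^\pm}=\begin{pmatrix}M_D^W+g_2v_T&\frac1{\sqrt2}\Lambda_dv_d\\ \frac1{\sqrt2}g_2v_d&\mu_d^-\end{pmatrix},\qquad
m_{\rho^\pm}=\begin{pmatrix}M_D^W-g_2v_T&\frac1{\sqrt2}g_2v_u\\ -\frac1{\sqrt2}\Lambda_uv_u&-\mu_u^+\end{pmatrix}.
\label{mc}
\end{equation}
The first has rows $(\tilde T^-,\tilde H_d^-)$ and columns $(\tilde W^+,\tilde R_d^+)$. The second has rows $(\tilde W^-,\tilde R_u^-)$ and columns $(\tilde T^+,\tilde H_u^+)$.

We compute the difference between the MRSSM and the SM at one loop, at fixed $\alpha$, $G_F$, $m_Z$, $m_t$, $m_h$ and $\alpha_s$. In this difference we neglect CKM mixing and all SM fermion masses except $m_t$, but keep $Y_b$ and $Y_\tau$ where they are enhanced by $\tan\beta$. We count $v_T^2/v^2$ as being of one loop order, as the measured $\rho$ parameter requires. Higgs vertex diagrams with an extra factor $v_T/v$ are then of higher order. All new particles are heavier than $m_Z/2$.

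We write the SM fermions as left-handed fields $f=\nu,e,e^c,u,u^c,d,d^c$, with $Z$ couplings $g_Zz_f$ and $z_f=T_3-s_W^2Q$. The numbers of open channels are $n_f=3,3,3,6,6,9,9$. Let $\delta z_f$ be the real part of the new flavor diagonal vertex correction, including external legs, and let $\epsilon_f$ be its average over the open flavors. Off-diagonal vertices do not interfere with the tree amplitude and first contribute at two loop order.

The universal corrections take the usual form \cite{PT}. Let $\Pi_{VV'}$ be the new part of a transverse self energy, with $m_V^2=m_{V,0}^2+\Pi_{VV}(m_V^2)$. Let $\delta_{VB}$ be the new relative correction to the muon decay amplitude from vertices, legs and boxes. It is given for diagonal slepton masses in Appendix~B of Ref.~\cite{Die1}, and it will drop out of our bounds. Fixing $G_F$ and $m_Z$ changes the bare $g_Z^2$ by the fraction
\begin{equation}
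\Delta_0=\frac{4v_T^2}{v^2}+\frac{\Pi_{WW}(0)}{m_W^2}-\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}-\delta_{VB},
\end{equation}
with $v_T$ renormalized as in Ref.~\cite{DW}. Fixing $\alpha$ changes the bare $e^2=g_Z^2s_W^2c_W^2$ by the fraction $-\Pi'_{\gamma\gamma}(0)$. Adding the $Z$ residue and $\gamma$--$Z$ mixing gives the common rescaling of all widths and the shift of $s_W^2$,
\begin{equation}
\delta\rho_*=\Delta_0+\Pi'_{ZZ}(m_Z^2),\qquad
\delta s_*^2=-\frac{s_W^2c_W^2}{c_W^2-s_W^2}\big[\Delta_0+\Pi'_{\gamma\gamma}(0)\big]-s_Wc_W\frac{\Pi_{\gamma Z}(m_Z^2)}{m_Z^2}.
\label{obl}
\end{equation}
The self energies are sums over pairs of mass eigenstates with masses $m_1,m_2$, which couple to $V$ with strength $a$ and to $V'$ with strength $b$. Let $\Delta_\epsilon$ be the ultraviolet pole, $E=xm_1^2+(1-x)m_2^2-x(1-x)q^2$ and $A(E)=E(\Delta_\epsilon+1-\ln E)$. In Feynman gauge, a fermion pair, a complex scalar pair and a vector--scalar pair contribute to $16\pi^2\Pi_{VV'}$, respectively,
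\begin{gather}
2\int_0^1\!dx\,(\Delta_\epsilon-\ln E)\big\{(a_Lb_L^*+a_Rb_R^*)[E-x(1-x)q^2]-(a_Lb_R^*+a_Rb_L^*)m_1m_2\big\},\nonumber\\
ab^*\Big[2\int_0^1\!dx\,A(E)-A(m_1^2)-A(m_2^2)\Big],\qquad
-ab^*\int_0^1\!dx\,(\Delta_\epsilon-\ln E).
\end{gather}
Ordered pairs of real scalars carry a factor $1/2$, and the SM Higgs sector is subtracted.

The total width is proportional to ${\cal N}=\sum_fn_fz_f^2=\frac{21}4-10s_W^2+\frac{40}3s_W^4$. Therefore
\begin{equation}
\frac{\delta\Gamma_{\nu\nu}}{\Gamma_{\nu\nu}}=\delta\rho_*+4\epsilon_\nu,\qquad
\frac{\delta Br}{Br}=\frac{10-\frac{80}3s_W^2}{\cal N}\,\delta s_*^2+4\epsilon_\nu-\frac2{\cal N}\sum_fn_fz_f\epsilon_f .
\label{Br}
\end{equation}
The effective mixing angle of the electron is $s^2_{\rm eff}=z_{e^c}/[2(z_e+z_{e^c})]$, evaluated with the corrected couplings. Its shift is
\begin{equation}
\delta s^2_{\rm eff}=\delta s_*^2+2s_W^2\,\delta z_e-(1-2s_W^2)\,\delta z_{e^c}.
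\label{seff}
\end{equation}
Eliminating $\delta s_*^2$ removes $v_T$, $\delta_{VB}$ and all self energies from the branching ratio.

It remains to find $\delta z_f$. Every new loop comes from an interaction of the form
\begin{equation}
{\cal L}=y_{ak}\,\phi_k^*\bar\Psi_aP_Lf-\bar\Psi MP_L\Psi+h.c.,
\end{equation}
where $\Psi_L$, $\Psi_R$ and $\phi$ have $Z$ charge matrices $Z_L$, $Z_R$ and $Z_\phi$. In the mass basis, the two triangles and the external legs give the standard result (cf.\ Refs.~\cite{LL,HL,Arnan})
\begin{align}
16\pi^2\delta z_f={}&\sum_{a,b,k}y^*_{ak}y_{bk}\int\! d^2x\Big[Z_R^{ab}\Big(\Delta_\epsilon-1-\ln D+\frac{x_1x_2q^2}{D}\Big)+Z_L^{ab}\frac{m_am_b}{D}\Big]\nonumber\\
&+\sum_{a,k,k'}y^*_{ak}y_{ak'}Z_\phi^{kk'}\int\! d^2x\,(\Delta_\epsilon-\ln D')-z_f\Sigma,\label{vertex}\\
\Sigma={}&\sum_{a,k}|y_{ak}|^2\int_0^1\!dx\,x\,(\Delta_\epsilon-\ln d).\nonumber
\end{align}
Here $q^2=m_Z^2$, the real part is understood, $\int d^2x$ runs over $x_i\ge0$ with $x_1+x_2+x_3=1$, and
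\begin{gather*}
D=x_1m_a^2+x_2m_b^2+x_3m_k^2-x_1x_2q^2,\qquad D'=x_1m_k^2+x_2m_{k'}^2+x_3m_a^2-x_1x_2q^2,\\
d=xm_k^2+(1-x)m_a^2 .
\end{gather*}
Equations (\ref{obl}), (\ref{Br}) and (\ref{vertex}) make up the one loop prediction.

For superpartner loops the R-symmetry simplifies Eq.~(\ref{vertex}). Without left--right mixing, $Z_\phi$ is a number $z_\phi$, and gauge and Yukawa vertices do not interfere. Sfermion flavor mixing only averages the result over the sfermion masses, with non-negative weights that sum to one. It is therefore enough to treat one scalar of mass $m_\phi$, with a coupling vector $y$. In the gauge basis,
\begin{equation}
Z_L=Z_R=z_0+\sum_h\eta_hP_h,\qquad P_hy=0,\qquad z_f=z_0+z_\phi,
\label{split}
\end{equation}
where $P_h$ projects on a single component $h$ and $\eta_h=\pm\frac12$. Table~\ref{loops} lists all the loops. In its last two rows the mixing enters through $Y_{b,\tau}v_d\propto m_{b,\tau}$ and is dropped.

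\begin{table}[ht]
\centering
\caption{Superpartner loops. The label $u$ or $d$ shows whether the component $h$ mixes through $v_u$ or $v_d$. $Y$ is the hypercharge of $f$.}\label{loops}
\medskip
\begin{tabular}{lllll}
\toprule
$f$&$M$&$|y|^2$&$z_0$&$\eta_h$\\
\midrule
all&$m_{\chi^0}$&$2(g_2^2T_3^2+g_1^2Y^2)$&$0$&$\eta_u=-\frac12,\ \eta_d=\frac12$\\
$\nu,u$&$m_{\rho^\pm}$&$g_2^2$&$c_W^2$&$\eta_u=-\frac12$\\
$e,d$&$m_{\chi^\pm}^T$&$g_2^2$&$-c_W^2$&$\eta_d=\frac12$\\
$u,u^c,d,d^c$&gluino&$\frac83g_3^2$&$0$&none\\
$b$&$m_{\rho^\pm}^T$&$Y_t^2$&$\frac12-c_W^2$&$\eta_u=-\frac12$\\
$\nu_\tau,\tau^c;\ b^c$&$\tilde H_d^-$&$Y_\tau^2;\ Y_b^2$&$c_W^2-\frac12$&none\\
$\tau,\tau^c;\ b,b^c$&$\tilde H_d^0$&$Y_\tau^2;\ Y_b^2$&$-\frac12$&none\\
\bottomrule
\end{tabular}
\end{table}

We now rewrite the vertex so that its signs are visible. For $t>0$ define
\begin{gather}
G=(t+MM^\dagger)^{-1},\qquad r_n=\sqrt t\,G^{n+1}y,\qquad l_n=M^\dagger G^{n+1}y,\nonumber\\
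{\cal I}_n[P]=\int_0^\infty\frac{t\,(m_Z^2t)^n\,dt}{t+m_\phi^2}\Big[\frac{r_n^\dagger Pr_n}{n+2}+\frac{l_n^\dagger Pl_n}{n+1}\Big].
\end{gather}
Then each loop in Table~\ref{loops} is exactly
\begin{equation}
\boxed{\;16\pi^2\,\delta z_f=z_0\,{\cal F}+z_\phi\,{\cal S}+\sum_h\eta_h\,{\cal X}_h,\qquad{\cal F},\,{\cal S},\,{\cal X}_h\ge0,\;}
\label{main}
\end{equation}
where
\begin{gather*}
{\cal F}=\sum_{n\ge1}{\cal I}_n[1],\qquad{\cal X}_h=\sum_{n\ge0}{\cal I}_n[P_h],\\
{\cal S}=-\sum_a|y_a|^2\int\! d^2x\,\ln\Big(1-\frac{x_1x_2m_Z^2}{(x_1+x_2)m_\phi^2+x_3m_a^2}\Big).
\end{gather*}

To derive this, insert Eq.~(\ref{split}) in Eq.~(\ref{vertex}) and first set $q^2=0$. The scalar triangle equals $z_\phi\Sigma$. The $z_0$ part of the fermion triangle is
\[
z_0\sum_a|y_a|^2\int_0^1dx\,(1-x)\Big(\Delta_\epsilon-\ln d+\frac{m_a^2-d}{d}\Big)=z_0\Sigma,
\]
where we used $m_a^2-d=-x\,\partial_xd$ and integrated by parts. These two terms cancel $-z_f\Sigma$. The $q^2$ dependence of the scalar triangle is $z_\phi{\cal S}$.

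For the rest, let $D_0=D|_{q^2=0}$ and $u=x_1x_2m_Z^2/D_0$. Since $u\le m_Z^2/(4\min_am_a^2)<1$, the series
\[
\frac1D=\frac1{D_0}\sum_{n\ge0}u^n,\qquad
-\ln D+\frac{x_1x_2m_Z^2}{D}=-\ln D_0+\sum_{n\ge1}\frac{n+1}{n}u^n
\]
converge uniformly. Put $R_n=(t+m_\phi^2)(t+m_a^2)^{n+1}(t+m_b^2)^{n+1}$. Feynman's formula reads
\[
\frac1{R_n}=\frac{(2n+2)!}{(n!)^2}\int\! d^2x\,\frac{(x_1x_2)^n}{(t+D_0)^{2n+3}},
\]
and integrating it over $t$ gives
\begin{equation}
\int\! d^2x\,\frac{u^n}{D_0}=\frac{m_Z^{2n}}{n+1}\int_0^\infty\frac{t^{n+1}dt}{R_n},\qquad
\frac{n+1}n\int\! d^2x\,u^n=\frac{m_Z^{2n}}{n+2}\int_0^\infty\frac{t^{n+2}dt}{R_n}.
\end{equation}
For $n=0$ the second identity is replaced by $-\int d^2x\ln D_0=\frac12\int t^2dt/R_0+{\rm const}$, with a large cutoff on $t$. The constant is independent of the masses. Like $\Delta_\epsilon-1$, it multiplies $y^\dagger P_hy=0$. The dependence on $a$ and $b$ now factorizes under the $t$ integral, and the sums over them produce $r_n$ and $l_n$. This proves Eq.~(\ref{main}).

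Two consequences are immediate. Mixing through $v_u$ always lowers $z_\nu$, whatever the signs or phases of $\lambda_u$ and $\Lambda_u$. Also, no mass difference appears in a denominator, so there is no resonance where two masses cross.

Next we bound the three terms. Let $m_\chi>m_Z/2$ be a lower bound on the chargino and neutralino masses and on the moduli of the diagonal entries of Eqs.~(\ref{mn}) and (\ref{mc}). Let $\tilde m>m_Z/2$ be a lower bound on the sfermion masses. Define $\xi=m_Z^2/(4m_\chi^2)$, $\tau^2=t+m_\chi^2$, $p=1-m_\chi^2/\tilde m^2$ and
\begin{gather*}
J=\int_0^\infty\frac{t^2\,dt}{(t+\tilde m^2)\,\tau^6}=\frac{-\ln(1-p)-p-p^2/2}{p^3\,\tilde m^2},\qquad L=\frac1{(m_\chi+\tilde m)^2},\\
\kappa=\sum_{n\ge0}\frac{(2n+1)^2}{n+1}\xi^n=\frac{4\xi}{(1-\xi)^2}-\frac{\ln(1-\xi)}\xi .
\end{gather*}
For ${\cal F}$ we use $m_Z^2t/\tau^4\le\xi$ and $|r_n|^2+|l_n|^2=y^\dagger G^{2n+1}y\le|y|^2\tau^{-4n-2}$. For ${\cal S}$ we set $m_a=0$, and use $-\ln(1-u)\le u/(1-u)$ and $\int d^2x\,x_1x_2/(x_1+x_2)=1/18$. The results are
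\begin{equation}
\frac{2{\cal F}}{|y|^2}\le W_F\equiv\frac{m_Z^2J}{1-\xi},\qquad
\frac{2{\cal S}}{|y|^2}\le W_S\equiv\frac{4m_Z^2}{9(4\tilde m^2-m_Z^2)}.
\label{FS}
\end{equation}
For the mixing term, choose $C\ge B\ge0$ with $\sum_{j\ne h}|M_{jh}|^2\le B^2$ and $\sum_{j\ne h}|M_{hj}|^2\le C^2$. Then
\begin{equation}
\boxed{\;{\cal X}_h\le\kappa\,|y|^2\,(B^2J+C^2L).\;}
\label{Xbound}
\end{equation}

To prove this, introduce an antihermitian matrix ${\cal A}$ and a sequence of vectors,
\[
{\cal A}=\begin{pmatrix}0&M\\-M^\dagger&0\end{pmatrix},\qquad
\psi^0=\begin{pmatrix}y\\0\end{pmatrix},\qquad
\big(\sqrt t-(-1)^k{\cal A}\big)\psi^k=\psi^{k-1}.
\]
The solution is $\psi^{2n+1}=(r_n,l_n)$ and $\psi^{2n+2}=(G^{n+1}y,0)$. For $\psi=(r,l)$, let $\psi_h$ be the pair formed by the $h$ components of $r$ and $l$. The two corresponding rows of the recursion are
\[
(\sqrt t\pm{\cal A}_h)\,\psi_h^k=\psi_h^{k-1}\mp V\psi^k .
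\]
Here ${\cal A}_h$ is the $2\times2$ block containing $M_{hh}$, so $\|(\sqrt t\pm{\cal A}_h)^{-1}\|\le1/\tau$. The matrix $V$ contains the other entries of these rows, so $|V\psi|^2\le B^2|r|^2+C^2|l|^2$.

Set $\omega^2=B^2|r_0|^2+C^2|l_0|^2$. We claim that $|V\psi^k|\le\tau^{1-k}\omega$ for $k\ge1$. For $k=2n+1$ this follows from $|r_n|\le\tau^{-2n}|r_0|$ and $|l_n|\le\tau^{-2n}|l_0|$. For $k=2n+2$ it follows from
\[
B^2|G^{n+1}y|^2\le\tau^{-4n-2}B^2\,y^\dagger Gy=\tau^{-4n-2}B^2\big(|r_0|^2+|l_0|^2\big)\le\tau^{-4n-2}\omega^2 .
\]
Since $\psi^0_h=0$, induction gives $|\psi_h^k|\le k\,\tau^{-k}\omega$. Hence
\[
{\cal I}_n[P_h]\le\frac{(2n+1)^2}{n+1}\,\xi^n\int_0^\infty\frac{t\,\omega^2\,dt}{(t+\tilde m^2)\,\tau^2}.
\]
The $B^2$ part of the integral is at most $|y|^2B^2J$, because $|r_0|^2\le|y|^2t/\tau^4$. The $C^2$ part is at most $|y|^2C^2L$, because $t/[(t+\tilde m^2)\tau^2]\le L$ and $\int_0^\infty|l_0|^2dt=|y|^2$. Summing over $n$ proves Eq.~(\ref{Xbound}).

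Let $\bar\lambda\ge\max(g_2,|\lambda_{u,d}|,|\Lambda_{u,d}|)$. Reading $B$ and $C$ from Eqs.~(\ref{mn}) and (\ref{mc}) gives ${\cal X}_u\le|y|^2U_{\pm,0}\sin^2\beta$ and ${\cal X}_d\le|y|^2U_{\pm,0}\cos^2\beta$. The constants for charginos and neutralinos are
\begin{equation}
U_\pm=\frac{\kappa v^2}2\big(g_2^2J+\bar\lambda^2L\big),\qquad
U_0=\frac{\kappa v^2}4\big(g_Z^2J+3\bar\lambda^2L\big).
\label{U}
\end{equation}
In particular, for every $\tan\beta$ the gauge loops of each neutrino flavor obey
\begin{align}
32\pi^2\delta z_\nu&\ge-\sin^2\beta\,\big(g_2^2U_\pm+\tfrac12g_Z^2U_0\big)-g_2^2\big(\tfrac12-s_W^2\big)W_S,\nonumber\\
32\pi^2\delta z_\nu&\le\tfrac12\cos^2\beta\,g_Z^2U_0+g_2^2c_W^2W_F+\tfrac14g_Z^2W_S .
\label{nu}
\end{align}

The Higgs loops affect only the third generation. They are contained in Eq.~(\ref{vertex}) for any $\tan\beta$, and we bound them for $\tan\beta\ge10$. The doublet without a vev has couplings $Y_{b,\tau}\sin\beta$ and $Y_t\cos\beta$. Its mixing with the other scalars is proportional to $\sin2\beta$. The mixing terms thus carry the factor $Y_{b,\tau}^2\sin^22\beta$ or $Y_t^2\cos^2\beta\sin^22\beta$. Both are at most of the order of the squared SM bottom Yukawa coupling, and we drop them with it. Let $m_H$ be a lower bound on the masses of this doublet.

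Each $Y_{b,\tau}$ loop of Table~\ref{loops} then has one Higgs counterpart, with $|z_0|,|z_\phi|\le\frac12$. There is one further loop for $b$, with coupling $Y_t\cos\beta$. When the internal fermion is massless, Eq.~(\ref{vertex}) reduces to $z_0{\cal F}+z_\phi{\cal S}$ with
\[
{\cal F}=|y|^2\int\! d^2x\Big[-\ln(1-u)+\frac u{1-u}\Big],\qquad u=\frac{w\,x_1x_2}{x_3},\qquad w=\frac{m_Z^2}{m_\phi^2}.
\]
For $w<0$ the bracket equals $-\int\frac{d\sigma}{2\pi i}\frac{\pi(1+\sigma)}{\sigma\sin\pi\sigma}(-u)^\sigma$, integrated along ${\rm Re}\,\sigma=\frac12$. We use $\int d^2x\,(x_1x_2/x_3)^\sigma=\pi\sigma/[(\sigma+1)(\sigma+2)\sin\pi\sigma]$, sum the double poles at $\sigma=1,2,\dots$ and continue to $0<w<1$. This gives
\begin{equation}
\frac{{\rm Re}\,{\cal F}}{|y|^2}=\sum_{n\ge1}(-1)^{n+1}w^n\Big[\frac{\ln(1/w)}{n+2}+\frac1{(n+2)^2}\Big]\in\Big[0,\ \frac w3\Big(\ln\frac1w+\frac13\Big)\Big],
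\label{massless}
\end{equation}
because the terms alternate and decrease.

The charged Higgs loops of $b$ and $b^c$ contain the top quark, for which $Z_L=Z_R+\frac12$. The derivation of Eq.~(\ref{main}) gives $z_0{\cal F}+z_\phi{\cal S}+\frac12{\cal X}_t$, where ${\cal X}_t$ contains only the $l_n$ terms. Equation (\ref{FS}) applies with $(m_\chi,\tilde m)$ replaced by $(m_t,m_H)$. Bounding the series for ${\cal X}_t$ by a geometric one gives
\begin{equation}
0\le\frac{{\cal X}_t}{|y|^2}\le\frac1{1-m_Z^2/(4m_t^2)}\,\frac{R\,(R-1-\ln R)}{(1-R)^2},\qquad R=\frac{m_t^2}{m_H^2}.
\label{top}
\end{equation}
The last fraction is the $n=0$ term. It agrees in sign and size with Eq.~(4.5) of Ref.~\cite{HL}.

\section{Numerical Analysis}\label{sec3}

All numbers below follow by substitution in the closed formulae above; no parameter scan is involved. We take $m_Z=91.19$ GeV, $v=246.2$ GeV, $m_t=173$ GeV and $s_W^2=0.2315$. Then $g_Z^2=0.5488$, $g_2^2=0.4217$ and ${\cal N}=3.650$. Consider the region defined by
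\begin{equation}
m_\chi=200\ {\rm GeV},\qquad\tilde m=m_H=1\ {\rm TeV},\qquad\bar\lambda=1.2,\qquad10\le\tan\beta\le40 .
\label{region}
\end{equation}
The three masses are lower limits. The sfermion flavor mixing, the phases and the gluino mass are free. In this region we may use $g_3^2\le1.5$, $Y_t^2\le1$, $Y_b^2\le0.49$, $Y_\tau^2\le0.17$ and $\cos^2\beta\le0.01$.

We find $J=2.032\ {\rm TeV}^{-2}$, $L=0.694\ {\rm TeV}^{-2}$ and $\kappa=1.258$. Rounding upwards,
\[
U_\pm=0.0709,\qquad U_0=0.0785,\qquad W_F=0.0179,\qquad W_S=0.00093 .
\]
Each $Y_{b,\tau}$ higgsino loop contributes at most $0.00942|y|^2$ to $32\pi^2|\delta z_f|$. Each Higgs loop contributes at most $0.0147|y|^2$, apart from the positive term ${\cal X}_t\le0.087|y|^2$. Adding the negative and the positive terms separately gives Table~\ref{ranges}. For example, Eq.~(\ref{nu}) becomes $-0.0516\le32\pi^2\delta z_\nu\le0.0062$, which is the first entry.

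\begin{table}[ht]
\centering
\caption{Bounds on $10^5\,\delta z_f$ in the region (\ref{region}). The last column is added for the third generation only, so it enters $\epsilon_f$ with weight $1/3$.}\label{ranges}
\medskip
\begin{tabular}{lcc}
\toprule
$f$&gauge loops&Yukawa loops\\
\midrule
$\nu$&$[-16.4,\ 2.0]$&$[-1.3,\ 1.3]$\\
$e$&$[-8.7,\ 0.3]$&$[-1.3,\ 1.3]$\\
$e^c$&$[-6.4,\ 0.1]$&$[-2.6,\ 2.6]$\\
$u$&$[-15.0,\ 2.4]$&none\\
$u^c$&$[-2.9,\ 0.3]$&none\\
$d$&$[-7.8,\ 0.2]$&$[-27.9,\ 4.1]$\\
$d^c$&$[-0.8,\ 0.1]$&$[-7.5,\ 21.0]$\\
\bottomrule
\end{tabular}
\end{table}

Equations (\ref{Br}) and (\ref{seff}) read
\begin{align}
\frac{\delta Br}{Br}={}&1.049\,\delta s^2_{\rm eff}-0.485\,\delta z_e+0.563\,\delta z_{e^c}+3.178\,\epsilon_\nu+0.441\,\epsilon_e+0.381\,\epsilon_{e^c}\nonumber\\
&-1.137\,\epsilon_u-0.507\,\epsilon_{u^c}+2.085\,\epsilon_d+0.381\,\epsilon_{d^c}.
\end{align}
By Table~\ref{ranges}, the vertex terms add up to between $-1.04\times10^{-3}$ and $0.38\times10^{-3}$. At every point of the region we therefore have
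\begin{equation}
\boxed{\;-2.1\times10^{-4}\le Br(Z\rightarrow\nu\nu)-Br_{SM}-0.21\,\delta s^2_{\rm eff}\le0.8\times10^{-4}.\;}
\label{resBr}
\end{equation}
The LEP and SLC average $s^2_{\rm eff}=0.23153\pm0.00016$ \cite{LEP} agrees with the SM. If we accordingly require $|\delta s^2_{\rm eff}|\le4\times10^{-4}$, then
\begin{equation}
-3.0\times10^{-4}\le Br(Z\rightarrow\nu\nu)-Br_{SM}\le1.7\times10^{-4}.
\label{resBr2}
\end{equation}
The largest possible shift is half the experimental error in Eq.~(\ref{exp}).

The same table bounds $N_\nu=3(\Gamma_{\nu\nu}/\Gamma_{ee})/(\Gamma_{\nu\nu}/\Gamma_{ee})_{SM}$, which is the LEP observable when the charged lepton couplings are universal. From $\Gamma_{ee}\propto(z_e+z_{e^c})^2[1+(1-4s^2_{\rm eff})^2]$ we obtain
\begin{equation}
N_\nu-3-1.77\,\delta s^2_{\rm eff}=12\,(\epsilon_\nu+\delta z_e+\delta z_{e^c})\in[-3.9,\ 0.4]\times10^{-3}.
\label{resN}
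\end{equation}
After use of Eq.~(\ref{seff}), these coefficients agree with Eq.~(36) of Ref.~\cite{LL}. The bound needs no assumption on the squark masses. It is lopsided because mixing through $v_u$ lowers all three couplings. With the range of $\delta s^2_{\rm eff}$ used above, it gives $2.9954\le N_\nu\le3.0011$.

Ref.~\cite{Sun} found its peaks at equal wino and higgsino masses, and this case can be solved explicitly. Set $M_D^B=M_D^W=\mu_u=m_\phi=M_0$ and $v_d=0$, and work to order $v^2/M_0^2$. Up to signs, the $u$ components of $l_0$ and $r_0$ are
\[
\frac{\zeta\,(at-bM_0^2)}{(t+M_0^2)^2}\qquad\text{and}\qquad\frac{\zeta\sqrt t\,M_0(a+b)}{(t+M_0^2)^2}.
\]
For the chargino, $(\zeta^2,a,b)=(v^2/2,\ g_2^2,\ g_2\Lambda_u)$. For the neutralino, $(\zeta^2,a,b)=(v^2/8,\ g_Z^2,\ g_2\Lambda_u+\sqrt2g_1\lambda_u)$. With $K(a,b)=7a^2-2ab+3b^2$, the integrals are
\[
{\cal X}_u=\frac{\zeta^2K(a,b)}{24M_0^2},\qquad{\cal F}=\frac{|y|^2m_Z^2}{8M_0^2},\qquad{\cal S}=\frac{|y|^2m_Z^2}{24M_0^2}.
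\]
The gauge vertex loops thus change $\Gamma_{\nu\nu}$ by the fraction
\begin{align}
4\epsilon_\nu=-\frac{v^2}{1536\pi^2M_0^2}\Big[&4K(g_2^2,\,g_2\Lambda_u)+K(g_Z^2,\,g_2\Lambda_u+\sqrt2g_1\lambda_u)\nonumber\\
&-8g_2^4-2g_2^2g_Z^2-g_Z^4\Big].
\end{align}
Since $K(a,b)\ge\frac{20}3a^2$, this is negative for all real $\lambda_u$ and $\Lambda_u$. For $\Lambda_u=-1$ and $\lambda_u=-1.1$ it is $-7.1\times10^{-5}\,({\rm TeV}/M_0)^2$, which is 3.6 times the value at $\lambda_u=\Lambda_u=0$.

Our bounds also cover the two benchmark points of Ref.~\cite{Sun}. They have
\[
(\tan\beta,\ \lambda_u,\ \Lambda_u,\ M_D^B)=(10,\,-1.1,\,-1,\,1000\ {\rm GeV})\quad\text{and}\quad(40,\,-0.15,\,-1.15,\,250\ {\rm GeV}),
\]
with $\lambda_d=-\lambda_u$, $\Lambda_d=-1$ and slepton masses within 0.3\% of 1 TeV. The reported peaks lie at $M_D^W=\mu_{u,d}=400$ GeV and 500 GeV. Change the signs of rows in Eqs.~(\ref{mn}) and (\ref{mc}) to make the diagonals positive. The smallest singular value of a real matrix is at least the smallest eigenvalue of its symmetric part. The off-diagonal symmetric parts have norm below 80 GeV at the first point and below 45 GeV at the second, so all electroweakino masses exceed 200 GeV. At fixed $\Gamma_Z$, the superpartner vertex loops can then raise the branching ratio by at most $2\times10^{-5}$. This excludes peaks above the SM band, whose half width is $10^{-4}$.

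Two further differences from Ref.~\cite{Sun} matter numerically. Without the external legs, the term $z_\nu\Sigma$ survives and adds about $-4.4\times10^{-3}\ln(m_\phi^2/\mu_R^2)$ to $\delta\Gamma_{\nu\nu}/\Gamma_{\nu\nu}$ for heavy sleptons, where $\mu_R$ is the subtraction scale. The renormalized correction instead vanishes in this limit. Holding $\Gamma_Z$ fixed can also give the wrong sign. A positive $\Delta_0$, such as that from $v_T$, raises $\Gamma_{\nu\nu}$ but changes the branching ratio by $-0.07\,\Delta_0$.

\section{Conclusions}\label{sec4}

We have given the renormalized one loop correction to $Br(Z\rightarrow\nu\nu)$ in the MRSSM. It does not depend on the neutrino mass ordering, and it has no resonance at equal gaugino and higgsino masses. Equation (\ref{main}) splits each superpartner vertex correction on the $Z$ pole into terms of known sign. Equations (\ref{FS}) and (\ref{Xbound}) bound these terms using only lower limits on masses and an upper limit on couplings.

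In the region (\ref{region}), the branching ratio is fixed by $\sin^2\theta_{\rm eff}$ up to a remainder between $-2.1\times10^{-4}$ and $0.8\times10^{-4}$. At fixed $\sin^2\theta_{\rm eff}$, the model can lower $N_\nu$ by at most 0.0039 and raise it by at most 0.0004. A clear excess above this at a future $Z$ factory would exclude the whole region. These intervals hold at one loop, within the approximations stated in Section~\ref{sec2}. We do not claim that their end points are attained, and we have not computed two loop effects.

\end{document}
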